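\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\bx}[1]{[\![#1]\!]}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\pa}{par}
\DeclareMathOperator{\val}{val}

\title{The Pareto Frontier of Delivery Orders in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study how quickly $m$ delivery orders, located at the vertices of a tree, can be divided fairly and efficiently among $n$ agents.
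Hosseini, Narang, and W\k{a}s solve this problem by computing the Pareto frontier in time $O((n+2)!\,m^{3n+2})$.
For every fixed $n\ge2$, we compute the frontier deterministically in time $O(m^n)$.
This is optimal, because the output can be that long.
The cost vectors of the frontier take only $O(m^{n-\delta})$ time, where $\delta=\Omega(1/(n^3\log^2 n))$.
Within this smaller bound we find a Pareto optimal allocation that satisfies the minimax share, and decide whether one that is envy-free up to one order exists.
For trees with integer edge lengths of total $W$, we obtain time $\tO(mW^{n-1})$ for the cost vectors, and the exponent of $W$ is optimal.
Finally, for two agents on unweighted trees, we prove that computing the cost vectors is equivalent to bounded monotone $(\min,+)$-convolution.
\end{abstract}

\section{Introduction}

Couriers who volunteer, or who work for a flat wage, are not compensated for a long route, so their workloads should be comparable.
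Balancing the workloads may, however, send several couriers down the same road.
Hosseini, Narang, and W\k{a}s~\cite{HNW} model this tension on a tree with a hub at the root and an order at every other vertex.
An agent pays for each edge needed to reach its orders from the hub.

\begin{example}\label{ex:intro}
Let the hub have two neighbors, a leaf $u$ and a vertex $v$ with three leaves attached to it.
There are two agents.
Giving everything to one of them yields costs $(5,0)$, and handing $u$ to the other yields $(4,1)$.
If the second agent also takes one leaf below $v$, the costs become $(3,3)$: the edge to $v$ is paid for twice, but the workloads are equal.
Up to renaming the agents, these are all the Pareto optimal cost vectors.
\end{example}

A list with one allocation for each such vector is called a \emph{Pareto frontier}.
The algorithm of \cite[Theorem~5.1]{HNW} computes it in time $O((n+2)!\,m^{3n+2})$ for $n$ agents and $m$ orders.\footnote{The analysis in the appendix of \cite{HNW} gives the slightly smaller exponent $3n+1$.}
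Their algorithms for combining Pareto optimality (PO) or social optimality (SO) with the minimax share (MMS) or envy-freeness up to one order (EF1) all search this list.
It is therefore natural to ask for the right exponent of $m$.

\subsection{Technical Contributions}

We determine the complexity of computing the Pareto frontier, up to a constant factor, for every fixed $n\ge2$.
Table~\ref{tab:results} lists the bounds.
The algorithms in it are deterministic and the lower bounds are unconditional.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Output} & \textbf{In \cite{HNW}} & \textbf{This paper} & \textbf{Lower bound}\\
\midrule
Pareto frontier & $O(m^{3n+2})$ & $O(m^n)$ & $\Omega(m^n)$\\
All PO cost vectors & $O(m^{3n+2})$ & $O(m^{n-\delta})$ & $\Omega(m^{n-1})$\\
The same, with $L$ leaves & $O(m^{3n+2})$ & $O(L\log^n(2L)\,m^{n-1})$ & $\Omega(m^{n-1})$ for $L=O(\log m)$\\
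A fair and efficient allocation & $O(m^{3n+2})$ & $O(m^{n-\delta})$ & --\\
\bottomrule
\end{tabular}
\caption{Running times for fixed $n\ge2$, where $\delta=\Omega(1/(n^3\log^2n))$. See Theorems~\ref{thm:leaves}--\ref{thm:fair} and Proposition~\ref{prop:lower}.}
\label{tab:results}
\end{table}

\paragraph{Optimal algorithm.}
Our main result (Theorem~\ref{thm:main}) computes all PO cost vectors in time $O(m^{n-\delta})$ and then produces an allocation for any of them in time $O(m)$.
Hence, in the worst case, the running time is dominated by writing down the answer.
Two natural methods stop at exponent $n$.
A dynamic program that handles one order at a time updates about $m^{n-1}$ entries $m$ times, and a single fast Fourier transform (FFT) on the grid of cost vectors already has length at least $m^n$.
To get below this, we express the problem as a sequence of sums in which one summand is small.
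The small summand is applied to many sparse pieces of the large one, and rectangular matrix multiplication lets these pieces share the work.

\paragraph{Few leaves and weighted trees.}
For a tree with $L$ leaves, an elementary algorithm finds the cost vectors in time $O(L\log^n(2L)\,m^{n-1})$ (Theorem~\ref{thm:leaves}).
With integer edge lengths, the total length $W$ takes the place of $m$, and the exponent $n-1$ cannot be lowered.
This answers the request of \cite{HNW} for a faster algorithm on weighted trees.

\paragraph{The remaining gap.}
When only the cost vectors are required, we do not reach $m^{n-1+o(1)}$ on all trees.
For two agents, we show that the best exponent equals that of bounded monotone $(\min,+)$-convolution (Theorem~\ref{thm:two}).
Closing the gap would thus require an almost-linear algorithm for that problem.

\subsection{Related Work}

Hosseini and Schierreich~\cite{HS} study the parameterized complexity of the delivery model.
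Under standard assumptions they exclude a fixed-parameter algorithm in $n$, which leaves the exponent open.
Computing the minimax share is the min-max traveling salesmen problem on a tree.
For that problem, Xu et al.~\cite{Xu} give a pseudo-polynomial algorithm when $n$ is fixed, Chen and Marx~\cite{CM} give a fixed-parameter algorithm in the optimal value, and Becker and Paul~\cite{BP} give an approximation scheme.
On weighted stars it is scheduling on identical machines, with a textbook running time of $O(LW^{n-1})$; see \cite{BDW}.
Theorem~\ref{thm:leaves} extends this running time to all trees, up to logarithmic factors.

Several ideas in our proofs come from earlier work.
Kumabe, Maehara, and Sin'ya~\cite{KMS} use a heavy-light order to avoid merging tables in tree knapsack problems.
Their overhead is a polynomial whose degree depends on the transitions of a tree automaton; in our setting the states are nested sets, which makes it polylogarithmic.
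We also use the fact that Fourier matrices are sums of a sparse and a low-rank matrix.
This phenomenon is due to Alman and Williams~\cite{AW} and to Dvir and Liu~\cite{DL}, who also exploit products of distinct primes.
We prove the quantitative form that we need.
Closest in technique is the recent algorithm for text-to-pattern Hamming distances~\cite{Ham}, which uses such decompositions to compute sums of sparse convolutions.
Grouping monotone sets by grid cells goes back to Chan and Lewenstein~\cite{CL}, and our recovery of witnesses adapts the method of Alon and Naor~\cite{AN}.

\section{Our Model}\label{sec:model}

We use the model of \cite{HNW}.
An instance $I=\langle[n],G,h\rangle$ consists of agents $[n]=\{1,\dots,n\}$ and a tree $G=(V,E)$ rooted at the hub $h$.
The tree has $m\ge1$ edges and $L$ leaves (vertices without children), and $\pa(v)$ denotes the parent of $v\ne h$.
An \emph{allocation} $A=(A_1,\dots,A_n)$ partitions $V\setminus\{h\}$ into possibly empty bundles.
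Agent $i$ \emph{visits} the vertices of $A_i$ and their ancestors.
Its cost $c(A_i)$ is the number of non-hub vertices it visits, which is also the number of edges it uses.
The \emph{cost vector} of $A$ is $(c(A_1),\dots,c(A_n))$.

\paragraph{Fairness and Efficiency.}
An allocation is MMS if its largest cost is as small as possible.
It is EF1 if, for all $i,j$ with $A_i\neq\varnothing$, some $v\in A_i$ satisfies $c(A_i\setminus\{v\})\le c(A_j)$.
It is SO if its costs sum to $m$, the least possible total.
It is PO if its cost vector is minimal among all cost vectors in the coordinatewise order.

\begin{definition}
Let $\PP(I)$ be the set of cost vectors of PO allocations.
A \emph{Pareto frontier} of $I$ consists of one allocation for each vector of $\PP(I)$, where vectors that differ by a permutation of the agents are identified.
\end{definition}

Since $\PP(I)$ is closed under permutations, it suffices to give one allocation for each non-increasing vector in it.
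Allocations are written out order by order.

\paragraph{Conventions.}
We fix $n\ge2$ and work on a word RAM with $O(\log m)$-bit words.
Constants in running times and size bounds may depend on $n$, and $\tO$ also hides powers of $\log m$.
We write $\bx a=\{0,\dots,a-1\}$, $\one_S$ for the indicator vector of $S\subseteq[n]$, and $\one=\one_{[n]}$.
For finite $X,Y\subseteq\Z^n$, let $X+Y=\{x+y:x\in X,\ y\in Y\}$, and let $\min X$ be the set of minimal vectors of $X$.
Replacing $X$ by $\min X$ changes neither $\min(X+Y)$ nor $\min(X\cup Y)$.
We call $X$ an \emph{antichain} if $X=\min X$.
A \emph{diagonal} is a set $\{y+j\one:j\in\Z\}$.

\begin{lemma}\label{lem:basic}
Let $a$ and $d$ be positive integers.
\begin{itemize}
\item[a.] A list of $N$ vectors in $\bx a^n$ has at most $a^{n-1}$ distinct minimal vectors. In time $O(N+a^{n-1})$ we can store them in a table with constant-time lookup, each with a pointer into the list.
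\item[b.] At most $na^{n-1}$ diagonals meet $\bx a^n$. If $X\subseteq\bx{ad}^n$ is an antichain, then $\{\lfloor x/d\rfloor:x\in X\}$ has at most $na^{n-1}$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
For \emph{a}, let $\tau(y)$ be the least last coordinate of a listed vector that begins with $y\in\bx a^{n-1}$, or $\infty$ if there is none.
In lexicographic order compute $\tau^*(y)=\min\{\tau(y),\min_i\tau^*(y-e_i)\}$, where $e_i$ is a unit vector and $\tau^*=\infty$ outside the box.
The minimal vectors are exactly the vectors $(y,\tau(y))$ with $\tau(y)<\min_i\tau^*(y-e_i)$.

For \emph{b}, the lowest point of a diagonal within the box has a zero coordinate, which gives the first bound.
If $\lfloor x'/d\rfloor\ge\lfloor x/d\rfloor+\one$, then $x'$ exceeds $x$ in every coordinate.
So each diagonal contains at most one rounded vector.
\end{proof}

\section{Characterizing Efficient Solutions}\label{sec:char}

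We first record how large the output can be.

\begin{proposition}\label{prop:lower}
There are arbitrarily large instances in which
\begin{itemize}
\item[a.] every Pareto frontier has total length $\Omega(m^n)$;
\item[b.] $L=O(\log m)$ and $|\PP(I)|=\Omega(m^{n-1})$.
\end{itemize}
\end{proposition}

\begin{proof}
For \emph{a}, take a star centered at the hub.
Every allocation is SO and hence PO.
A frontier therefore has at least $\binom{m+n-1}{n-1}/n!$ allocations, each with $m$ orders.

For \emph{b}, attach to the hub $n-1$ paths of each of the lengths $1,2,4,\dots,2^{j-1}$.
Then $m=(n-1)(2^j-1)$ and $L=(n-1)j$.
By assigning whole paths, we can give the first $n-1$ agents arbitrary costs in $\bx{2^j}$ and leave the other paths to agent $n$.
These allocations are SO and have $2^{j(n-1)}$ distinct cost vectors.
\end{proof}

For the upper bounds, we describe a solution by the agents that pass through each vertex.

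\begin{definition}
A \emph{labeling} assigns a nonempty set $S_v\subseteq[n]$ to every vertex, with $S_h=[n]$ and $S_v\subseteq S_{\pa(v)}$ for $v\neq h$.
Its \emph{load} is $\sum_{v\neq h}\one_{S_v}$.
\end{definition}

\begin{lemma}\label{lem:label}
The minimal loads of labelings are exactly the vectors of $\PP(I)$.
A labeling with minimal load $y$ can be turned into an allocation with cost vector $y$ in time $O(m)$.
\end{lemma}

\begin{proof}
Given an allocation, label each $v\neq h$ by the agents that visit it.
This shows that every cost vector is a load.
Given a labeling, assign each $v\neq h$ to some agent in $S_v$.
An agent then visits only vertices whose labels contain it, so the cost vector is at most the load.
Both claims follow.
\end{proof}

The next lemma arranges all labelings as paths in a narrow graph.

\begin{lemma}\label{lem:layers}
In time $\tO(m)$ we can build a directed multigraph with layers $\Lambda_0,\dots,\Lambda_m$ and an ordering $v_0=h,v_1,\dots,v_m$ of $V$ such that:
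\begin{itemize}
\item[a.] $\Lambda_0$ and $\Lambda_m$ consist of single nodes $\sigma_0$ and $\sigma_m$, and every layer has at most $(2+\log_2L)^n$ nodes;
\item[b.] fewer than $2^n$ arcs leave each node, and each arc enters the next layer and is marked by a subset of $[n]$;
\item[c.] the sequences of marks on paths from $\sigma_0$ to $\sigma_m$ are exactly the sequences $(S_{v_1},\dots,S_{v_m})$ of labelings.
\end{itemize}
\end{lemma}

\begin{proof}
List the vertices in depth-first preorder, exploring last, at every vertex, a child whose subtree has the most leaves.
Let $U_j$ be the set of vertices among $v_0,\dots,v_j$ that have a child among $v_{j+1},\dots,v_m$.
Then $U_0=\{h\}$ and $U_m=\varnothing$.
For $j\ge1$, we have $\pa(v_j)\in U_{j-1}$ and $U_j\subseteq U_{j-1}\cup\{v_j\}$.

Subtrees are intervals of the preorder, so every $u\in U_j\setminus\{v_j\}$ is an ancestor of $v_j$.
The child of $u$ on the way to $v_j$ is not its last child, and so has at most half as many leaves in its subtree as $u$.
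Hence $U_j$ lies on one path from the hub and $|U_j|\le1+\log_2L$.

The nodes of $\Lambda_j$ are the assignments of nonempty sets to $U_j$ that are non-increasing along this path and assign $[n]$ to $h$ if $h\in U_j$.
Each agent belongs to the sets of an initial segment of $U_j$, so $|\Lambda_j|\le(|U_j|+1)^n$.

For $\sigma\in\Lambda_{j-1}$ and nonempty $S\subseteq\sigma(\pa(v_j))$, extend $\sigma$ by $v_j\mapsto S$ and restrict it to $U_j$.
The result lies in $\Lambda_j$, since all other members of $U_j$ are ancestors of $v_j$ and their sets contain $\sigma(\pa(v_j))$.
Join $\sigma$ to this node by an arc marked $S$.
Along any path from $\sigma_0$, the current node stores the marks chosen for $U_j$.
Thus the only condition imposed on the mark of $v_j$ is $\varnothing\ne S_{v_j}\subseteq S_{\pa(v_j)}$, which proves \emph{c}.
\end{proof}

The \emph{load} of a path is the sum of $\one_S$ over its marks.
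Let $\LL(\sigma,\sigma')$ be the set of minimal loads of paths from $\sigma$ to $\sigma'$.
By the two lemmas, $\PP(I)=\LL(\sigma_0,\sigma_m)$.
For any layer $\Lambda_j$ between $\sigma$ and $\sigma''$,
\begin{equation}\label{eq:rec}
\LL(\sigma,\sigma'')=\min\bigcup_{\sigma'\in\Lambda_j}\bigl(\LL(\sigma,\sigma')+\LL(\sigma',\sigma'')\bigr).
\end{equation}

\section{Computing Fair and Efficient Solutions}\label{sec:alg}

\subsection{Few Leaves and Weighted Trees}

A \emph{sweep} from a node $\sigma$ computes the sets $\LL(\sigma,\cdot)$ one layer at a time.
For each arc, it shifts the set at the tail by the load of the arc, and at each head it keeps the minimal vectors received.
If all loads lie in $\bx a^n$, this takes time $O(a^{n-1})$ per node and arc by Lemma~\ref{lem:basic}a.
We store with each vector an arc that produced it, so a path with that load can be traced back in constant time per arc.

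\begin{theorem}\label{thm:leaves}
Given an instance $I$ with $L$ leaves, $\PP(I)$ can be computed in time $O(L\log^n(2L)\,m^{n-1})$.
Afterwards, an allocation with any given cost vector in $\PP(I)$ can be found in time $O(m)$.
\end{theorem}

\begin{proof}
In a labeling with minimal load, a non-hub vertex with exactly one child has the same label as that child; otherwise we could shrink its label.
Suppress all such vertices.
This leaves a tree with fewer than $2L$ edges, in which the edge above $v$ stands for $\ell_v$ original edges.
Apply Lemma~\ref{lem:layers} to this tree, and let an arc that assigns $S$ to $v$ have load $\ell_v\one_S$.
The graph has $O(L\log^n(2L))$ nodes and arcs, and all loads lie in $\bx{m+1}^n$.
One sweep and Lemma~\ref{lem:label} give the result.
\end{proof}

Suppose that the edges have positive integer lengths of total $W$, and that an agent pays the total length of the edges it uses.
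Lemma~\ref{lem:label} holds with the same proof when each $\one_{S_v}$ is multiplied by the length of the edge above $v$.
The algorithm above then computes the PO cost vectors in time $O(L\log^n(2L)\,W^{n-1})$.
Replacing each path in Proposition~\ref{prop:lower}b by one edge gives $O(\log W)$ edges and $\Omega(W^{n-1})$ vectors.
So no algorithm for this task runs in time $m^{O(1)}W^{n-1-\varepsilon}$ with $\varepsilon>0$.

\subsection{General Trees}\label{sec:general}

\paragraph{Algorithm Overview.}
When $L$ is close to $m$, a sweep is too slow because it has too many steps.
We therefore advance by about $w$ layers at once, where $w$ is a small power of $m$.
Loads within such a stretch are small, so short sweeps find them cheaply.
The expensive step is to add these small loads to the large ones already computed, and Lemma~\ref{lem:sum} below does this in polynomially less than $m^{n-1}w$ time.

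\paragraph{Parameters.}
Let $\eta=1/(16n)$ and $t=36/\eta^2$.
There are at least $t^2/(2\ln t)\ge2t$ primes up to $t^2$, so we can fix distinct primes $p_1,\dots,p_t$ in $[t,t^2]$.
Put
\[
K=p_1\cdots p_t,\qquad b=\frac{K+1}{2},\qquad \gamma=\frac{n}{\log_2b},\qquad \lambda=\left\lceil\frac n\gamma\right\rceil,\qquad \delta=\frac{\gamma}{60\lambda}.
\]
These numbers depend only on $n$.
From $t\le\log_2b\le2t\log_2t$ we get $\gamma\le1/8$, $\lambda\ge16$, and $\delta=\Omega(1/(n^3\log^2n))$ with an absolute implied constant.

We assume that $m$ is sufficiently large in terms of $n$, since Theorem~\ref{thm:leaves} covers the other instances.
Let $k=b^\rho$ be the largest power of $b$ with $k^{14\lambda}\le m$.
Let $f$ be the power of two in $[k^\lambda,2k^\lambda)$, and let $w=kf$.
Then
\begin{equation}\label{eq:params}
k=\Theta\bigl(m^{1/(14\lambda)}\bigr),\qquad w\le m^{1/12},\qquad m/w\ge k^{2\lambda}.
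\end{equation}

\begin{lemma}\label{lem:sum}
Given an antichain $X\subseteq\bx{m+1}^n$ and a set $Z\subseteq\bx w^n$, we can compute $\min(X+Z)$ deterministically in time $\tO(m^{n-1}wk^{-\gamma/4})$.
With each output vector we obtain a representation $x+z$, where $x\in X$ and $z\in Z$.
\end{lemma}

We prove this lemma in Section~\ref{sec:sum}, and first use it to analyze Algorithm~\ref{alg:main}.

\begin{algorithm}[t]
\caption{FastFrontier$(n,G,h)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE build the layered graph of Lemma~\ref{lem:layers} and set $\LL(\sigma_0,\sigma_0)\leftarrow\{0\}$
\FOR{$j=0,\ w-1,\ 2(w-1),\dots$ with $j<m$}
\STATE $j'\leftarrow\min\{j+w-1,m\}$
\FOR{$\sigma\in\Lambda_j$}
\STATE compute $\LL(\sigma,\sigma')$ for all $\sigma'\in\Lambda_{j'}$ by a sweep from $\sigma$
\STATE compute $Y_{\sigma,\sigma'}=\min(\LL(\sigma_0,\sigma)+\LL(\sigma,\sigma'))$ for all $\sigma'\in\Lambda_{j'}$ by Lemma~\ref{lem:sum}
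\ENDFOR
\STATE $\LL(\sigma_0,\sigma')\leftarrow\min\bigcup_{\sigma\in\Lambda_j}Y_{\sigma,\sigma'}$ for all $\sigma'\in\Lambda_{j'}$
\ENDFOR
\STATE for each non-increasing $y\in\LL(\sigma_0,\sigma_m)$, trace back a path of load $y$ and output its allocation
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every fixed $n\ge2$, Algorithm~\ref{alg:main} computes $\PP(I)$ in time $O(m^{n-\delta})$.
Afterwards, an allocation with any given cost vector in $\PP(I)$ can be found in time $O(m)$.
In particular, the algorithm outputs a Pareto frontier in time $O(m^n)$, and this bound is optimal.
\end{theorem}

\begin{proof}
Correctness follows from \eqref{eq:rec}.
The outer loop has $O(m/w)$ iterations, and each layer has $\tO(1)$ nodes.
Paths of at most $w-1$ arcs have loads in $\bx w^n$, so Lemma~\ref{lem:sum} applies, and each sweep takes time $\tO(w^n)$.
By \eqref{eq:params}, all sweeps together take time $\tO(mw^{n-1})=O(m^{n-1/2})$.
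The $\tO(m/w)$ uses of Lemma~\ref{lem:sum} take time
\[
\tO(m^nk^{-\gamma/4})=\tO\bigl(m^{n-\gamma/(56\lambda)}\bigr)=O(m^{n-\delta}).
\]
The unions take time $\tO(m^n/w)$, which is smaller.

With each vector of $\LL(\sigma_0,\sigma')$ we store a node $\sigma$ and a representation $x+z$ that produced it.
The sweep from $\sigma$ gives a path of load $z$ from $\sigma$ to $\sigma'$ in time $O(w)$, and we continue from $x\in\LL(\sigma_0,\sigma)$.
This recovers a labeling in time $O(m)$, and Lemma~\ref{lem:label} turns it into an allocation.
Finally, $|\PP(I)|\le(m+1)^{n-1}$ by Lemma~\ref{lem:basic}a, and optimality is Proposition~\ref{prop:lower}a.
\end{proof}

A single fair allocation does not require the whole frontier to be written out.
This gives a faster version of \cite[Theorem~5.2]{HNW}.

\begin{theorem}\label{thm:fair}
In time $O(\min\{m^{n-\delta},\,L\log^n(2L)\,m^{n-1}\})$ we can find an MMS and PO allocation.
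In the same time, for each of the combinations EF1 and PO, EF1 and SO, and MMS and SO, we can find an allocation that satisfies it or report that none exists.
\end{theorem}

\begin{proof}
By \cite[Lemma~4.1]{HNW}, any two costs in an EF1 and PO allocation differ by at most one.
Conversely, an allocation whose costs differ by at most one is EF1, since removing a deepest order from a nonempty bundle lowers its cost.
An allocation is MMS exactly when its largest cost equals $\min_{y\in\PP(I)}\max_iy_i$.
It is SO exactly when its costs sum to $m$, and it is then PO.
So each combination can be decided by scanning $\PP(I)$.
We then recover one allocation by Theorem~\ref{thm:leaves} or Theorem~\ref{thm:main}.
\end{proof}

\section{Fast Pareto Sums}\label{sec:sum}

This section proves Lemma~\ref{lem:sum}, with the parameters of Section~\ref{sec:general}.
We compute in $\F_q$, where $q$ is the least prime congruent to $1$ modulo $4Kw^n$.
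The least prime congruent to $1$ modulo $N$ is $O(N^{5.5})$~\cite{HB}, so $q=O(w^{6n})=O(m^{n/2})$.
The field contains primitive roots of unity of orders $4$, $2f$, and $p_1,\dots,p_t$.
A sieve and exhaustive search find $q$ and these roots in time $\tO(m^{n/2})$, which is within $\tO(m^{n-1})$.

\subsection{Decomposing the Fourier Matrix}

Let $r=n\rho$ and $\Gamma=\Z_K^r$.
Since $b^r=k^n$ and $K<2b$,
\begin{equation}\label{eq:gamma}
2^r=k^\gamma\qquad\text{and}\qquad|\Gamma|\le2^rk^n\le k^{2n}.
\end{equation}
By the Chinese remainder theorem, $\Gamma$ is a product of $s=tr$ cyclic groups, with $r$ of them of each order $p_i$.
Its Fourier matrix $F$ over $\F_q$ is the Kronecker product of the corresponding matrices $(\zeta_p^{xy})_{x,y\in\Z_p}$, where $\zeta_p$ has order $p$.

\begin{lemma}\label{lem:rigid}
In time $O(k^{8n})$ we can write $F=PQ+\Delta$, where $P$ has at most $2k^{n-\gamma}$ columns and each column of $\Delta$ has at most $k^{3/8}$ nonzero entries.
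\end{lemma}

\begin{proof}
The square of $(\zeta_p^{xy})_{x,y}$ is $p$ times the permutation matrix of $x\mapsto-x$.
The Gauss sum $\sum_x\zeta_p^{x^2}$ has square $\pm p\neq0$.
Dividing each factor by its Gauss sum, we get $F=g\,F_1\otimes\dots\otimes F_s$ for a scalar $g$, where each $F_j^4$ is the identity.
So $F_j$ has an eigenbasis with eigenvalues $\iota^a$, where $\iota\in\F_q$ has order $4$ and $a\in\{0,1,2,3\}$.
Let $H_j$ have the same eigenbasis, with $a$ in place of $\iota^a$.
Let $H$ be the sum over $j$ of the operator that acts as $H_j$ on the $j$th factor and as the identity on the others.

Tensor products of these eigenvectors form a basis of $\F_q^\Gamma$.
To a basis vector with exponents $a_1,\dots,a_s$ we associate the integer $\alpha=a_1+\dots+a_s$.
On this vector, $H$ has eigenvalue $\alpha$ and $F$ has eigenvalue $g\iota^\alpha$.
For a uniformly random basis vector, the $a_j$ are independent and lie in $[0,3]$.
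With $\mu=\mathbb E[\alpha]$, Hoeffding's inequality gives
\[
\Pr\bigl[|\alpha-\mu|>\eta s/2\bigr]\le2e^{-\eta^2s/18}=2e^{-2r}.
\]
At most $\eta s+1$ integers lie within $\eta s/2$ of $\mu$, and they are distinct modulo $q$ because $q>s$.
Choose a polynomial $\psi$ of degree at most $\eta s$ with $\psi(\alpha)=g\iota^\alpha$ at all of them, and set $\Delta=\psi(H)$.
Then $F-\Delta$ annihilates every basis vector with $|\alpha-\mu|\le\eta s/2$.
By \eqref{eq:gamma} and $e^2>4$, its rank is at most
\[
2e^{-2r}|\Gamma|\le2\cdot2^{-r}k^n=2k^{n-\gamma}.
\]
Gaussian elimination gives the factorization $F-\Delta=PQ$.

An entry of $H^i$ vanishes unless its row and column indices differ in at most $i$ of the $s$ positions.
Each position takes at most $t^2$ values, so the number of nonzero entries in a column of $\Delta$ is at most
\[
\sum_{i\le\eta s}\binom si t^{2i}\le\Bigl(\frac{et^2}{\eta}\Bigr)^{\eta s}\le t^{3\eta s}\le|\Gamma|^{3\eta}\le k^{6n\eta}=k^{3/8}.
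\]
Here we used $e/\eta\le t$ and $|\Gamma|\ge t^s$.
The construction takes $O(|\Gamma|^4)=O(k^{8n})$ field operations.
\end{proof}

\subsection{Many Sparse Convolutions at Once}

Let $\omega(1,1,\lambda)$ be the exponent of multiplying an $R\times R$ matrix by an $R\times R^\lambda$ matrix over $\mathbb Q$.
Theorem~1.2 of \cite{ABZ}, applied to the dimensions $(\lambda,1,1)$, gives
\[
\omega(1,1,\lambda)\le\frac{(2\lambda+1)^2}{4\lambda}=\lambda+1+\frac1{4\lambda}<\lambda+1+\frac{\gamma}{2n}.
\]
Hence recursive use of one fixed rational bilinear scheme computes such products with $O(R^{\lambda+1+\gamma/(2n)})$ operations.\footnote{The recent bound is needed only for the size of $\delta$. Lotti and Romani~\cite{LR} proved that $\omega(1,1,\lambda)-\lambda\to1$ as $\lambda\to\infty$. With a larger $\lambda$, this already gives all our theorems for some $\delta(n)>0$.}
The scheme depends only on $n$, and it is valid over $\F_q$ because $q$ exceeds its denominators for large $m$.
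Take $R=\Theta(k^{n-\gamma})$, so that $R\le k^n$, and process vectors in groups of $R^\lambda$.
We obtain the following.
\begin{quote}
$(\ast)$ A matrix with $O(k^{n-\gamma})$ rows and columns can be applied to $N\ge k^{n\lambda}$ vectors in time $O(Nk^{n-\gamma/2})$.
\end{quote}
For finitely supported functions on an abelian group, write $(u*x)(y)=\sum_{y'+y''=y}u(y')x(y'')$.

\begin{lemma}\label{lem:batch}
Let $N_1,N_2\ge k^{n\lambda}$. Suppose that we are given
\begin{itemize}
\item for each $i\in[N_1]$, a function $u_i:\bx k^n\to\F_q$;
\item for each $j\in[N_2]$, sets $B_j\subseteq\bx k^n$ and $C_j\subseteq\bx{2k}^n$ of size $O(k^{n-1})$;
\item for each pair $(i,j)$, a function $x_{ij}:B_j\to\F_q$.
\end{itemize}
Extend these functions by zero to $\Z^n$.
Then the values of $u_i*x_{ij}$ on $C_j$, for all $i$ and $j$, can be computed in total time $O(N_1N_2k^{n-\gamma/2})$.
\end{lemma}

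\begin{proof}
We first move to $\Gamma$.
Let $\phi:\bx k^n\to\Gamma$ write each coordinate with $\rho$ digits in base $b$.
Let $\val:\Gamma\to\Z^n$ take representatives in $\bx K$ and read each group of $\rho$ entries as a base-$b$ expansion.
Two digits sum to at most $2b-2<K$, so $\val(\phi(y)+\phi(y'))=y+y'$.
Each vector has at most $2^r=k^\gamma$ preimages under $\val$.
Indeed, every entry of a preimage is determined modulo $b$ by the less significant ones, and $K<2b$ leaves at most two choices for it.

Transport $u_i$ and $x_{ij}$ to $\Gamma$ by $\phi$.
The required value at $y\in C_j$ is the sum over $\val^{-1}(y)$ of their convolution on $\Gamma$.
Fix $j$, and put $B=\phi(B_j)$ and $C=-\val^{-1}(C_j)$.
Both sets have size $O(k^{n-1+\gamma})$.
Let $D_i$ be the diagonal matrix with diagonal $Fu_i/|\Gamma|$.
By Fourier inversion, the convolution at $g\in\Gamma$ equals
\[
\sum_{\chi\in\Gamma}F[\chi,-g]\;D_i[\chi,\chi]\;(Fx_{ij})[\chi].
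\]
It therefore suffices to compute $F_C^{\top}D_iF_B\,x_{ij}$, where the subscripts $B$ and $C$ select columns.

Let $M=PQ$ and $\Delta$ be as in Lemma~\ref{lem:rigid}.
Let $J$ be the set of rows in which $\Delta$ has a nonzero entry in some column of $B\cup C$.
Then $|J|=O(k^{n-1+\gamma+3/8})=O(k^{n-1/2})$.
Outside the rows $J$, the matrices $F$ and $M$ agree on these columns.
Writing each product as a sum over rows, we get
\begin{equation}\label{eq:split}
F_C^{\top}D_iF_B=Q_C^{\top}\,(P^{\top}D_iP)\,Q_B+F_{J,C}^{\top}\,(D_i)_{J,J}\,F_{J,B}-M_{J,C}^{\top}\,(D_i)_{J,J}\,M_{J,B},
\end{equation}
where a double subscript selects rows and columns.

Each term on the right has three factors, all with $O(k^{n-\gamma})$ rows and columns.
The six outer factors depend only on $j$, and $P^{\top}D_iP$ depends only on $i$.
We construct these matrices and the $D_i$ in time $O((N_1+N_2)k^{8n})$, which is $O(N_1N_2)$ because $\lambda\ge8$.

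Now apply the factors in \eqref{eq:split} from right to left, for all pairs $(i,j)$ together.
A factor that depends only on $j$ is applied to $N_1$ vectors, and a factor that depends only on $i$ is applied to $N_2$ vectors.
By $(\ast)$, both cost $O(k^{n-\gamma/2})$ per pair.
The remaining factor $(D_i)_{J,J}$ is diagonal and costs $O(|J|)$ per pair.
Adding the three terms and summing over preimages costs $O(k^{n-1+\gamma})$ per pair.
\end{proof}

\subsection{Finding Witnesses}

Convolutions count the representations of a vector, whereas we need to exhibit one.
The next lemma makes this possible.

\begin{lemma}\label{lem:witness}
Let $a$ be a fixed positive integer, $p\ge16a^2$ a prime, and $Z$ a set with $|Z|\le p^a$.
Let $Z_1,\dots,Z_N$ be unknown nonempty subsets of $Z$.
Suppose that a \emph{probe} with $Y\subseteq Z$ reveals all sizes $|Z_i\cap Y|$, and also the element of $Z_i\cap Y$ whenever this size is one.
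Then we can find an element of every $Z_i$ deterministically, using $O(p^2\log(2N))$ probes and $O(N+|Z|)$ further time per probe.
\end{lemma}

\begin{proof}
Identify the elements of $Z$ with distinct polynomials of degree less than $a$ over $\F_p$.
For $u,v\in\F_p$, let $Z^{u,v}=\{z\in Z:z(u)=v\}$.
We proceed in phases.
A phase starts with $Y=Z$ and with all unresolved indices \emph{active}, and it keeps $Z_i\cap Y\neq\varnothing$ for active $i$.
In each round of the phase, we probe all $p^2$ sets $Y\cap Z^{u,v}$ and resolve every index for which an element is revealed.

Consider an active index $i$ and put $d=|Z_i\cap Y|$.
Two distinct polynomials agree at no more than $a-1$ points.
If $d\le p/a$, then any fixed member of $Z_i\cap Y$ differs from all the others at some point $u$, so $i$ is resolved.
Otherwise let $\mu=d/p>1/a$, and let $\xi=|Z_i\cap Y\cap Z^{u,v}|$ for uniformly random $(u,v)$.
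Then $\mathbb E[\xi]=\mu$ and $\mathbb E[\xi^2]\le\mu+a\mu^2\le2a\mu^2$.
The Cauchy--Schwarz inequality gives $\Pr[\xi>0]\ge1/(2a)$, and Markov's inequality gives $\Pr[\xi>4a\mu]\le1/(4a)$.
So with probability at least $1/(4a)$,
\[
1\le\xi\le4ad/p\le d/\sqrt p.
\]
By averaging, some pair $(u,v)$ satisfies $1\le\xi\le d/\sqrt p$ for at least a $1/(4a)$ fraction of the unresolved active indices.
We read such a pair off the probes, keep only those indices active, and replace $Y$ by $Y\cap Z^{u,v}$.

As $|Z|\le p^a$, no index is active after $2a+1$ rounds, and the phase ends.
If $N_j$ indices are active after $j$ rounds and $s_j$ of them are resolved in the next one, then $N_j\le s_j+4aN_{j+1}$.
Hence $N_0\le(4a)^{2a}\sum_js_j$.
Each phase thus resolves a constant fraction of the remaining indices, and $O(\log(2N))$ phases suffice.
\end{proof}

\subsection{Computing the Sum}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
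We first locate the minimal sums approximately, and then compute the sums only near those locations.

\paragraph{Locating the minimal sums.}
Group the vectors $x\in X$ by $\lfloor x/w\rfloor$.
This gives $X=\bigcup_{j\in[N_2]}(o_j+X_j)$, where $o_j\in w\Z^n$ and each $X_j\subseteq\bx w^n$ is an antichain.
By Lemma~\ref{lem:basic}b, after adding empty groups we may take $N_2=n\lceil(m+1)/w\rceil^{n-1}$.
By \eqref{eq:params}, $N_2\ge k^{2\lambda(n-1)}\ge k^{n\lambda}$.

For $x\in\bx w^n$, write $\bar x=\lfloor x/f\rfloor\in\bx k^n$.
Let $B_j=\{\bar x:x\in X_j\}$ and $\bar Z=\{\bar z:z\in Z\}$.
Let $C_j$ consist of the two lowest points of $B_j+\bar Z$ on each diagonal, or of all its points on that diagonal if there are fewer than two.
By Lemma~\ref{lem:basic}b, $B_j$ and $C_j$ have size $O(k^{n-1})$.
Enumerating pairs gives all the sets $C_j$ in time $O(N_2k^{2n})=O(m^{n-1})$.

A \emph{cell} is a triple $(j,y,e)$ with $y\in C_j$ and $e\in\bx{2f}^n$, and its \emph{point} is $o_j+fy+e$.
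There are $O(N_2k^{n-1}f^n)=O(m^{n-1}f)$ cells.
A \emph{witness} of the cell is a vector $z\in Z$ such that $x=fy+e-z$ lies in $X_j$ and $\bar x+\bar z=y$.
A witness gives a representation of the point of the cell as an element of $X+Z$.

Every vector of $\min(X+Z)$ is the point of a cell with a witness.
To see this, write it as $o_j+x+z$ with $x\in X_j$ and $z\in Z$, and put $y=\bar x+\bar z$.
If $y\notin C_j$, then there are $x'\in X_j$ and $z'\in Z$ with $\bar x'+\bar z'\le y-2\cdot\one$.
It follows that
\[
x'+z'\le f(y-2\cdot\one)+(2f-2)\one=fy-2\cdot\one\le x+z-2\cdot\one,
\]
which contradicts minimality.
So $y\in C_j$, and $z$ is a witness of the cell $(j,y,x+z-fy)$.

\paragraph{Summing over witnesses.}
Given $\varphi:Z\to\F_q$, we show how to compute, for every cell, the sum of $\varphi$ over its witnesses.
In variables $T=(T_1,\dots,T_n)$, define
\[
u(y)=\sum_{z\in Z:\ \bar z=y}\varphi(z)\,T^{z-fy}\quad(y\in\bx k^n),
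\qquad
x_j(y)=\sum_{x\in X_j:\ \bar x=y}T^{x-fy}\quad(y\in B_j).
\]
The sum for the cell $(j,y,e)$ is the coefficient of $T^e$ in $(u*x_j)(y)$.
This polynomial has degree less than $2f$ in each variable.

Use FFTs to evaluate all the polynomials $u(y)$ and $x_j(y)$ at the $N_1=(2f)^n\ge k^{n\lambda}$ tuples of $2f$th roots of unity.
Let $u_i$ and $x_{ij}$ be the functions obtained at the $i$th tuple.
Lemma~\ref{lem:batch} gives all evaluations of $(u*x_j)(y)$ for $y\in C_j$, and inverse FFTs give the coefficients.
The FFTs take time $\tO((N_2k^{n-1}+k^n)f^n)=\tO(m^{n-1}w/k)$.
This is dominated by the time for Lemma~\ref{lem:batch}, which is
\begin{equation}\label{eq:probe}
O\bigl(f^n\,(m/w)^{n-1}\,k^{n-\gamma/2}\bigr)=O\bigl(m^{n-1}wk^{-\gamma/2}\bigr).
\end{equation}

\paragraph{Recovering representations.}
Number the elements of $Z$ from $1$ to $|Z|\le w^n<q$.
For $Y\subseteq Z$, take $\varphi$ to be first the indicator of $Y$, and then this indicator multiplied by the number of the element.
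The first sum is the exact number of witnesses in $Y$, and the second identifies the witness when there is just one.
Thus a probe in the sense of Lemma~\ref{lem:witness} takes time \eqref{eq:probe}.

A probe with $Y=Z$ identifies the cells that have witnesses.
Apply Lemma~\ref{lem:witness} to their sets of witnesses, with a prime $p\in[k^{\gamma/8},2k^{\gamma/8}]$ and $a=\lceil8n(\lambda+2)/\gamma\rceil$.
Its hypotheses hold for large $m$, since $a$ depends only on $n$ and $p^a\ge k^{n(\lambda+2)}\ge w^n$.
It uses $\tO(k^{\gamma/4})$ probes, and the further time per probe is $O(m^{n-1}f+w^n)$, which is below \eqref{eq:probe}.
We therefore get a witness for each of these cells in time $\tO(m^{n-1}wk^{-\gamma/4})$.

Their points form a subset of $X+Z$ that contains $\min(X+Z)$.
Lemma~\ref{lem:basic}a extracts $\min(X+Z)$ from it, together with the representations, in time $O(m^{n-1}f)$.
\end{proof}

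\section{Two Agents}\label{sec:two}

We now ask whether $\PP(I)$ can always be computed in time close to its maximum size $m^{n-1}$.
For two agents, this is equivalent to a well-studied question.

In \emph{bounded monotone convolution}, the input consists of non-decreasing integer sequences $\alpha_0,\dots,\alpha_N$ and $\beta_0,\dots,\beta_N$ with entries in $\{0,\dots,N\}$.
The output is $\max_{i+j=s}(\alpha_i+\beta_j)$ for all $0\le s\le2N$.
Reversing both sequences and subtracting their entries from $N$ gives the usual $(\min,+)$ form.
Chi, Duan, Xie, and Zhang~\cite[Theorem~1.2]{CDXZ} solve it in expected time $\tO(N^{3/2})$.
Its connection with sums of planar Pareto sets is known; see, for example, \cite{GKST}.

\begin{theorem}\label{thm:two}
Let $\mu\ge1$.
The set $\PP(I)$ can be computed in time $\tO(m^\mu)$ for all instances with two agents if and only if bounded monotone convolution can be solved in time $\tO(N^\mu)$.
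In particular, for two agents $\PP(I)$ can be computed in expected time $\tO(m^{3/2})$.
\end{theorem}

\begin{proof}
Suppose first that we have the convolution algorithm.
For a nonempty antichain $X\subseteq\bx{a+1}^2$ with least first coordinate $d_X$, let
\[
\tau_X(i)=\min\{x_2:x\in X,\ x_1\le d_X+i\}\qquad(0\le i\le a).
\]
The sequence $a-\tau_X$ is non-decreasing and has entries in $\{0,\dots,a\}$.
For another such antichain $Y$, the value $\min_{i+j=s}(\tau_X(i)+\tau_Y(j))$ is the least second coordinate among vectors of $X+Y$ with first coordinate at most $d_X+d_Y+s$.
So one convolution gives $\min(X+Y)$ in time $\tO(a^\mu)$.
Now split the layered graph recursively in the middle, and compute $\LL(\sigma,\sigma')$ for all pairs of nodes at the two ends of each part.
By \eqref{eq:rec}, a part of length $a$ needs $\tO(1)$ convolutions of length $O(a)$.
The total time is $\tO(m^\mu)$.

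Conversely, let $\alpha$ and $\beta$ be given.
After subtracting constants, we may assume $\alpha_0=\beta_0=0$.
Attach two paths of length $5N$ to the hub.
For $1\le i\le N$, attach $\alpha_i-\alpha_{i-1}$ new leaves to the vertex at depth $i$ on the first path, and $\beta_i-\beta_{i-1}$ new leaves to the vertex at depth $i$ on the second.
Then $m\le12N$.
We claim that, for $0\le s,y\le2N$, some allocation has cost vector at most $(m-y,\,y+s)$ if and only if $\max_{i+j=s}(\alpha_i+\beta_j)\ge y$.

If $i+j=s$ and $\alpha_i+\beta_j\ge y$, give agent~2 exactly $y$ of the new leaves attached at depth at most $i$ on the first path or at most $j$ on the second.
Give all other orders to agent~1.
The cost vector is at most $(m-y,\,y+s)$.

For the other direction, agent~2 has cost at most $4N$, so agent~1 services the ends of both paths and visits all vertices on them.
Hence agent~2 services some number $y'\ge y$ of new leaves.
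Let $i$ and $j$ be the largest depths at which these are attached to the two paths, taking $0$ if there are none.
Then $\alpha_i+\beta_j\ge y'$ and $y'+i+j\le y+s$, so $i+j\le s$.
Increasing $i$ and $j$ until $i+j=s$ proves the claim.

Given $\PP(I)$, a table of prefix minima tests the condition for any $(s,y)$ in constant time.
Binary search over $y$ then yields the convolution in $O(N\log N)$ further time.
\end{proof}

\section{Conclusions and Future Work}

For every fixed number of agents $n\ge2$, computing the Pareto frontier of a delivery instance on a tree takes time $\Theta(m^n)$ in the worst case.
Its cost vectors, and a fair and efficient allocation when one exists, can be found polynomially faster.
On weighted trees, the optimal exponent of the total length for computing the cost vectors is $n-1$.

Several questions remain.
For the cost vectors on unweighted trees, the best exponent lies between $n-1$ and $n-\delta$, and we do not know whether $\delta$ can be made independent of $n$.
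Our lower bounds rest on the length of the output, so they say nothing about finding a single MMS allocation.
Finally, the constants in Theorem~\ref{thm:main} are far too large for practical use, whereas the algorithm of Theorem~\ref{thm:leaves} uses only table updates.
It would be useful to have an equally simple algorithm that runs in time $O(m^n)$ without logarithmic factors.

\end{document}
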